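# Ballistic transport of a particle in a wave packet: chaos border and exact scaling exponents

Claude

*Autonomous unpublished manuscript*

## Abstract

The energy of a charged particle in a broad wave packet obeys a two-dimensional area preserving map with a small kick amplitude $\gamma$. Its chaotic sea has been described through simulations and a diffusion approximation. We derive scaling laws for the sea from the deterministic map. The first invariant spanning curve is shown to lie between $0.6366\,\gamma^{2/3}$ and $0.6422\,\gamma^{2/3}$, and to fix exactly the highest energy accessible to slow particles. For initial energies spread over the sea, or over any fixed fraction of it next to zero energy, the standard deviation of the energy is comparable to $\min(n\gamma,\gamma^{2/3})$ at every time $n$. For these ensembles the saturation exponent is therefore $2/3$, while the acceleration and crossover exponents are $1$ and $-1/3$ instead of the diffusive values $1/2$ and $-2/3$. The cause is a positive fraction of orbits that are transported behind one-way KAM barriers. Non-Gaussian moments persist down to energies close to $\gamma^{3/4}$. The results hold for a whole family of maps whose phase diverges at vanishing action.

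## 1. Introduction

Close to one of its resonances, an area preserving twist map resembles the standard map [1]. This observation underlies the usual treatment of Fermi acceleration and of wave–particle interaction [2,3]. One attaches a local stochasticity parameter $K$ to each energy, places the border of chaos at $K\approx0.97$, and replaces the motion below the border by a random walk.

The system studied here is a charged particle in an electrostatic wave packet [3]. Oliveira, Robnik and Leonel [4] used the local standard map to estimate that its first invariant spanning curve lies at a height proportional to $\gamma^{2/3}$. They also followed particles starting almost at rest. Numerically, the standard deviation of the energy grows with exponent $\beta\approx1/2$ and saturates at a value proportional to $\gamma^\alpha$, with $\alpha\approx2/3$. The crossover occurs at $n_x\propto\gamma^z$, with $z\approx-2/3$. Later work extended the estimate of the border to a family of maps [5]. It also obtained the exponents from a diffusion equation with reflecting walls, applied up to initial energies comparable with the size of the sea [6,7].

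These arguments are heuristic. Theorems are available for the standard map itself, on its invariant curves [8,9], its elliptic islands [10], its diffusion over restricted times [11] and, recently, its positive entropy [12,13]. They do not describe transport across the sea, where $K$ changes along the orbit.

The standard map also has accelerator modes, which are islands that advance in momentum forever [1]. Their counterparts for an energy-dependent $K$ were studied by Lichtenberg, Lieberman and Murray [14] under the name of quasi-accelerator modes. This is the physical mechanism that we use. The theory of adiabatic capture [15,16] suggests that a slowly growing island keeps its contents. However, the island of a nonintegrable map is full of resonances. If the parameter drifts at rate $\eta$, a normal form controls the motion up to time $1/\eta$ only on an area that shrinks with $\eta$. We trap an area independent of $\eta$ by turning a single KAM curve into a one-way barrier.

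In this paper we prove the $2/3$ law for the border, with the constant determined to within one percent. We then determine the order of the standard deviation at all times for ensembles of macroscopic width. The answer shows that the diffusion equation is not the small-$\gamma$ limit of the dynamics. Finally, we show that the failure extends to energies much smaller than the border.

Section 2 introduces the map and contains the statements and proofs. Section 3 summarizes the results and their limits.

## 2. The model and analytical results

Let $\phi$ be the signed, dimensionless kinetic energy and $x$ the phase of the wave at a kick. Without dissipation the motion is governed by

$$
P:\quad \phi_{n+1}=\phi_n+\gamma\sin x_n,\qquad
x_{n+1}=x_n-|\phi_{n+1}|^{-\nu}+2\pi\delta\,\mathrm{sign}\,\phi_{n+1}\pmod{2\pi}.
\tag{1}
$$

The wave packet corresponds to $\nu=1/2$ [4], but we allow any fixed $\nu>0$. We set $x_{n+1}=x_n$ if $\phi_{n+1}=0$, so that $P$ is an area preserving bijection of the cylinder. The substitution $(x,\phi)\to(x+\pi,-\phi)$ only changes the sign of $\delta$, so it suffices to discuss positive energies. Put

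$$\alpha=\frac1{1+\nu},\qquad \kappa=1+\frac1\nu .$$

The letters $c,C$ denote positive constants independent of $\gamma$, $\delta$ and $n$, and $f\asymp g$ means $cg\le f\le Cg$.

We first make the relation with the standard map exact. A *level* is a positive number $s\in2\pi(\delta+\mathbb Z)$. To it we attach

$$
\phi_s=s^{-1/\nu},\qquad \epsilon=\frac1s,\qquad K=\nu\gamma s^{\kappa}=\nu\gamma\,\phi_s^{-1-\nu},
\tag{2}
$$

and the coordinate $u$ defined by $\phi=\phi_s+\gamma u$. While the energy is positive, Eq. (1) reads

$$
T_{K,\epsilon}:\quad u'=u+\sin x,\qquad x'=x+h_\epsilon(Ku'),\qquad
h_\epsilon(v)=\frac{1-(1+\epsilon v/\nu)^{-\nu}}{\epsilon}.
\tag{3}
$$

This family is analytic at $\epsilon=0$, where $h_0(v)=v$. Thus $T_{K,0}$ is the standard map with momentum $v=Ku$. Neighbouring levels are $(2\pi\gamma/K)(1+O(\epsilon))$ apart in energy, and their values of $K$ differ by a factor $1+2\pi\kappa\epsilon+O(\epsilon^2)$. When $K\asymp1$ we have $\phi_s\asymp\gamma^\alpha$ and $\epsilon\asymp\gamma^{1-\alpha}$.

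We use two published results on invariant curves.

**(A)** Consider a real-analytic family of exact area preserving twist maps. An analytic invariant graph on which the motion is analytically conjugate to a Diophantine rotation persists, with the same rotation number, for nearby parameters. Its parametrization depends smoothly on the parameters [17,18].

**(B)** The standard map has such a graph for $K=0.9716$ [8]. It has no invariant graph for $K\ge63/64$ [9]. Both proofs are computer assisted.

By a *spanning curve* we mean an invariant continuous graph $\phi=\psi(x)>0$. The kick is a homeomorphism of the cylinder, and the phase advance is a homeomorphism of $\{\phi>0\}$. Hence the region above a spanning curve is invariant. Define the chaos border $\phi^*$ as the infimum of $\max\psi$ over all spanning curves, and put $b_*=(64\nu/63)^\alpha$.

**Theorem 1.** *For all sufficiently small $\gamma$,*

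$$
b_*\gamma^\alpha\le\phi^*\le\Big(\frac{\nu\gamma}{0.9716}\Big)^{\alpha}+O(\gamma).
\tag{4}
$$

*For the wave packet this gives $0.6366\,\gamma^{2/3}\le\phi^*\le0.6422\,\gamma^{2/3}$. Moreover, for each $0<\phi_0\le b_*\gamma^\alpha$, the supremum of $\phi_n$ over all initial phases and all $n\ge0$ equals $\phi^*$.*

*Proof.* Take the smallest level with $K\ge0.9716$. Then $K=0.9716+O(\epsilon)$. By (A) and (B), the map (3) has an invariant graph on which $u$ is bounded. This gives the upper bound.

For the lower bound, suppose that along a sequence $\gamma\to0$ there are spanning curves with $\min\psi\le b_*\gamma^\alpha$. On such a curve the inverse map acts by $x\mapsto x+\psi(x)^{-\nu}-2\pi\delta$. This is an increasing lift of a circle homeomorphism, so $\psi^{-\nu}$ varies by less than $2\pi$. Choose a level with $|s-\psi^{-\nu}|<2\pi$ everywhere. Then $\epsilon\to0$ and $\liminf K\ge63/64$.

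Write the curve as $Ku=v(x)$. Since $|h_\epsilon(v)|<2\pi$, the functions $v$ are uniformly bounded. So is $K$, because $K\sin x$ is a difference of two values of $v$. The functions

$$x-h_\epsilon(v(x))\qquad\text{and}\qquad x+h_\epsilon\big(v(x)+K\sin x\big)$$

are both increasing, so the functions $v$ are uniformly Lipschitz. A subsequence converges to an invariant graph of a standard map with $K\ge63/64$, contradicting (B). Thus, for small $\gamma$, every spanning curve lies above $b_*\gamma^\alpha$.

For the last assertion, let $W$ be the closure of the union of the forward images of the circle $\phi=\phi_0$. It lies on or below every spanning curve, so $\max_W\phi\le\phi^*$. Let $V\subset\{\phi>\phi_0\}$ be the component of its complement that contains large energies.

The set $P^{-1}V$ is open, connected and contains large energies. It avoids $W$, because $P$ is continuous on $P^{-1}V$ and would send a point of $W$ there into $W$. Hence $P^{-1}V\subset V$. Removing the invariant region above one spanning curve leaves these two sets with equal finite areas. It follows that $\overline V$ is invariant.

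Modify the phase advance below $\phi_0/2$ to obtain a smooth twist map of the whole cylinder. The lower component of the complement of $\overline V$ is an invariant open half-cylinder, equal to the interior of its closure. By Birkhoff's theorem [19], its boundary is an invariant graph. This spanning curve is contained in $W$, so $\max_W\phi\ge\phi^*$. ∎

We call the band between the first spanning curves of positive and negative energy *the sea*, islands included. As in [4], the standard deviation along the orbit of a point $\xi$ is defined by

$$
\omega_\xi(n)^2=\frac1{n+1}\sum_{i=0}^n(\phi_i-\bar\phi)^2,\qquad
\bar\phi=\frac1{n+1}\sum_{i=0}^n\phi_i ,
\tag{5}
$$

and $\omega(n,\gamma)$ is the ensemble average of $\omega_\xi(n)$. The diffusive scaling hypothesis predicts $\omega\asymp\min(\gamma\sqrt n,\gamma^\alpha)$. The following law holds instead.

**Theorem 2.** *There is $b_0=b_0(\nu)>0$ with the following property. Fix $0\le b_1<b_2\le b_*$ with $b_1<b_0$, and choose initial conditions uniformly in the strip $b_1\gamma^\alpha\le\phi_0\le b_2\gamma^\alpha$. For all sufficiently small $\gamma$ and all $n\ge1$,*

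$$
c\min(n\gamma,\gamma^\alpha)\le\omega(n,\gamma)\le C\min(n\gamma,\gamma^\alpha),
\tag{6}
$$

*where the constants depend on $\nu,b_1,b_2$. The upper bound holds for every individual orbit. The lower bound holds individually, for all $n$ at once, on a fraction at least $c$ of the strip.*

Thus the saturation exponent is $\alpha$, the acceleration exponent is $1$, and the crossover exponent is $z=\alpha-1$. For the wave packet at $n\asymp\gamma^{-1/3}$, the deviation is of order $\gamma^{2/3}$, whereas diffusion predicts $\gamma^{5/6}$. By Fubini's theorem, Eq. (6) also holds with $\phi_0$ fixed and only the phase random, for a positive proportion of the energies $\phi_0$ in the strip.

The next result concerns ensembles that may be much narrower than the sea. For $\Phi>0$ put

$$K_\Phi=\nu\gamma\,\Phi^{-1-\nu},\qquad L_\Phi=\frac{\Phi}{\gamma K_\Phi^{2}} .$$

**Theorem 3.** *There are constants $c,C$, depending only on $\nu$, such that the following holds whenever $K_\Phi\ge C$ and $L_\Phi\ge C$. A fraction at least $cK_\Phi^{-3}$ of the strip $0\le\phi_0\le\Phi$ gains an energy of at least $\gamma/2$ at each of the first $cL_\Phi$ kicks.*

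Consequently, for $n\le cL_\Phi$ and $p>0$,

$$
\omega(n,\gamma)\ge cK_\Phi^{-3}n\gamma,\qquad
\big\langle|\phi_n-\phi_0|^p\big\rangle\ge cK_\Phi^{-3}(n\gamma/2)^p .
\tag{7}
$$

Take $\Phi=\gamma^\chi$ with $\chi>\alpha$, and $n\asymp L_\Phi$. The $p$-th moment then exceeds its diffusive size $(n\gamma^2)^{p/2}$ by a factor at least of order $K_\Phi^{-3}L_\Phi^{p/2}$. This factor diverges when

$$
\chi<\frac{6+3p}{6(1+\nu)+p(3+2\nu)} .
\tag{8}
$$

For the wave packet the threshold is $9/13$ for $\omega$ and $12/17$ for the mean square. It tends to $3/4$ for high moments.

Both theorems rest on a trapping property of slowly varying maps. We call an elliptic fixed point *nondegenerate* if it has no resonance of order at most four and its first Birkhoff coefficient is nonzero.

**Lemma.** *Let $G_\mu$, with $\mu=(a,\lambda)\in\mathbb R\times\mathbb R^d$, be a real-analytic family of area and orientation preserving local diffeomorphisms of the plane. Suppose that $G_{(a_0,0)}$ has a nondegenerate elliptic fixed point whose rotation number is not constant in $a$. Let $\mathcal U$ be a neighbourhood of this point. Then there are $c>0$ and a ball $B$, centred at a point $(a_*,0)$ arbitrarily close to $(a_0,0)$, with the following property.*

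*Let $\mu_{-2},\dots,\mu_{N+1}\in B$ have increments $w_i=\mu_{i+1}-\mu_i=(\Delta a_i,\Delta\lambda_i)$. Assume that all $\Delta a_i$ have the same sign and that*

$$
\eta/C\le|\Delta a_i|\le C\eta,\qquad |\Delta\lambda_i|+|w_{i+1}-w_i|\le C\eta^2 .
\tag{9}
$$

*If $\eta$ is below a threshold depending on $C$ but not on $N$, there is a subset of $\mathcal U$ of area at least $c$ whose successive images under $G_{\mu_0},\dots,G_{\mu_{N-1}}$ all lie in $\mathcal U$.*

*Proof.* We first find an invariant curve whose area varies with $a$. Set $\lambda=0$. After moving $a_0$ slightly, the rotation number $\rho$ of the fixed point, measured in turns, is a quadratic irrational and has derivative $\rho'\ne0$. In Birkhoff coordinates, with $\theta$ modulo one and $J$ the enclosed area, the map is

$$\theta\mapsto\theta+\rho(a)+\tau(a)J+O(J^{3/2}),\qquad J\mapsto J+O(J^{5/2}),$$

where $\tau=\tau(a_0)\neq0$. Substitute $J=lI$ and $a=a_0-l\tau y/\rho'$, with $1\le y\le2$ and $l>0$ small. In a fixed complex neighbourhood of the annulus $1/2\le I\le3$, this gives

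$$\theta\mapsto\theta+\rho+l\tau(I-y)+O(l^{3/2}),\qquad I\mapsto I+O(l^{3/2}).$$

For each $y$, Moser's small twist theorem [20] provides an analytic invariant curve of rotation number $\rho$ at $I=y+o(1)$, uniformly as $l\to0$. A twist map has at most one invariant graph with a given irrational rotation number. By (A), these curves therefore depend smoothly on $a$ and continue to small $\lambda$.

Their area $A=l(y+o(1))$ is not constant, so $\partial A/\partial a\ne0$ at some $(a_*,0)$. We fix $l$ and a small ball $B$ around this point, on whose closure $\partial A/\partial a$ does not vanish. We then have a smooth family of counterclockwise curves $k_\mu(\theta)$, bounding discs in $\mathcal U$, with

$$G_\mu(k_\mu(\theta))=k_\mu(\theta+\rho).$$

(If the orientation had to be reversed, replace $\rho$ by $-\rho$.)

Next we construct the barrier. Let $\mathbf n_\mu$ be the outward normal, scaled so that $\det(\mathbf n_\mu,k_\mu')=1$. Give nearby points the coordinates $(\theta,r)$ defined by $k_\mu(\theta)+r\,\mathbf n_\mu(\theta)$. The area density equals one on $r=0$, so area preservation yields

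$$
G_\mu:\ (\theta,r)\mapsto\big(\theta+\rho+O(r),\ r+O(r^2)\big).
\tag{10}
$$

Replacing $\mu$ by $\mu+w$ changes the coordinates of a given point according to

$$
(\theta,r)\mapsto\big(\theta+O(|w|),\ r-Q_\mu(\theta)w+O(|r||w|+|w|^2)\big),
\tag{11}
$$

where $Q_\mu(\theta)w=\det(\partial_\mu k_\mu(\theta)w,\,k_\mu'(\theta))$. The average of $Q_\mu$ over $\theta$ is the differential $dA(\mu)$. Since $\rho$ is Diophantine, Fourier series give a solution, smooth in $(\theta,\mu)$, of

$$
H_\mu(\theta+\rho)-H_\mu(\theta)=Q_\mu(\theta+\rho)-dA(\mu).
\tag{12}
$$

Let $E_i$ be the closed disc bounded by $r=-H_{\mu_i}(\theta)w_i$ in the coordinates of $\mu_i$. Apply $G_{\mu_i}$ to a point of its boundary, and let $(\tilde\theta,\tilde r)$ be the coordinates of the image for the parameter $\mu_{i+1}$. Eqs. (9)–(12) give

$$
\begin{aligned}
\tilde r&=-H_{\mu_i}(\theta)w_i-Q_{\mu_i}(\theta+\rho)w_i+O(\eta^2)\\
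&=-H_{\mu_{i+1}}(\tilde\theta)w_{i+1}-dA(\mu_i)w_i+O(\eta^2).
\end{aligned}
\tag{13}
$$

By Eq. (9), the numbers $dA(\mu_i)w_i$ have a common sign and size of order $\eta$. Suppose they are positive. For small $\eta$, Eq. (13) places the image of $\partial E_i$ strictly inside $E_{i+1}$. By the Jordan curve theorem,

$$G_{\mu_i}E_i\subset E_{i+1}.$$

Thus $E_0$ is the required set. No errors accumulate, since the inclusion is exact at every step.

If the sign is negative, apply the same argument to $G_{\mu_{N-1}}^{-1},\dots,G_{\mu_0}^{-1}$, along which the area grows. The final image of the initial disc has the same area as that disc, and its forward images remain in $\mathcal U$. ∎

To apply the lemma, we follow an orbit in a frame that moves with it. Suppose that the reference level changes from $s$ to $s-2\pi j$ after every $q$ kicks, where $j\ne0$ is an integer. Put

$$g(y)=\frac{\nu\big[(1-y)^{-1/\nu}-1\big]}{y}=1+\frac\kappa2y+O(y^2).$$

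By Eq. (2), the passage from the old coordinates to the new ones is exactly the area preserving map

$$
G_{K,\epsilon}=T^q_{K,\epsilon}-\Big(0,\ \frac{2\pi j}{K}\,g(2\pi j\epsilon)\Big),
\tag{14}
$$

and the parameters become

$$
K'=K(1-2\pi j\epsilon)^\kappa,\qquad \epsilon'=\frac{\epsilon}{1-2\pi j\epsilon}.
\tag{15}
$$

A fixed point of $G_{K,0}$ is an accelerator orbit of the standard map, which gains momentum $2\pi j$ in $q$ steps.

*Proof of Theorem 3.* Take $q=1$ and $M=2\pi j\in[2K_\Phi,4K_\Phi]$. Introduce

$$x=\frac\pi2+\frac XM,\qquad u=\frac Y{M^2},\qquad a=M(K-M),\qquad e=\epsilon M^3,\qquad t=M^{-2}.$$

Then Eq. (14) becomes

$$
Y'=Y+\frac1t\Big[\cos(\sqrt t\,X)-\frac{g(et)}{1+at}\Big],\qquad
X'=X+h_{\epsilon_1}\big((1+at)(1-et)^\kappa Y'\big),
\tag{16}
$$

with $\epsilon_1=et^2/(1-et)$. The bracket vanishes at $t=0$, so this family is analytic in $(a,e,t)$ near $e=t=0$. There it reduces to the area preserving Hénon map

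$$
Y'=Y+a-\tfrac12X^2,\qquad X'=X+Y' .
\tag{17}
$$

The fixed point $(\sqrt{2a},0)$ has multipliers $\exp(\pm i\varphi)$, where $\cos\varphi=1-\sqrt{a/2}$. Its twist coefficient is a nonzero multiple of

$$\frac{1+4\cos\varphi}{(1-\cos\varphi)(1+2\cos\varphi)}$$

(see [21]). The lemma therefore applies at $a_0=1/2$, with $\lambda=(e,t)$ and constants independent of $M$.

By Eq. (15), one step leaves $t$ unchanged and gives

$$a'=\frac{(1+at)(1-et)^\kappa-1}{t}=a-\kappa e(1+at)+O(e^2),\qquad e'=\frac{e}{1-et}.$$

For bounded $a$ we have $\phi_s\asymp\Phi$. Since $\epsilon K=\nu\gamma/\phi_s$, this gives $e\asymp1/L_\Phi$. Hence Eq. (9) holds with $\eta=1/L_\Phi$.

Start at a level whose value of $a$ lies in a small fixed interval around $a_*$. If $K_\Phi$ and $L_\Phi$ are large, the parameters remain in $B$ for $cL_\Phi$ steps. The lemma gives a set of $(X,Y)$-area at least $c$ on which $X$ and $Y$ remain bounded during that time. On this set,

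$$\sin x_n=\cos(X_n/M)\ge\tfrac12 ,$$

so every kick adds at least $\gamma/2$.

It remains to count. Each such set has $(x,\phi)$-area at least $c\gamma M^{-3}$ and lies in $0<\phi<\Phi$. Sets at different levels are disjoint, because $|u|=O(M^{-2})$ on them while the levels are about $2\pi/M$ apart in $u$. Between neighbouring levels $a$ changes by an amount of order $e/M$. There are thus at least $cML_\Phi$ starting levels for each $M$, and at least $cK_\Phi$ values of $M$. The total area is at least

$$c\,\gamma K_\Phi^{-3}\cdot K_\Phi L_\Phi\cdot K_\Phi=c\,\Phi K_\Phi^{-3}.\qquad∎$$

To reach every strip in Theorem 2 we need two further published results. They are not required when $b_1=0$.

**(C)** For all sufficiently large $K$, the standard map on the torus has a hyperbolic basic set conjugate to a full shift, whose number of symbols tends to infinity with $K$. For any periodic point of this set, the parameters at which its continuation generically unfolds a quadratic homoclinic tangency are dense in $[K,\infty)$ [10].

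**(D)** In such an unfolding, consider the return maps that follow the homoclinic orbit once and spend an increasingly long time near the saddle. After a rescaling of coordinates and parameter, they converge with their derivatives to the area preserving Hénon family. The corresponding parameter intervals accumulate at the tangency [22,23].

*Proof of Theorem 2.* By Theorem 1 and symmetry, the strip lies in an invariant band $\mathcal B$ on which $|\phi|\le C\gamma^\alpha$. Also $|\phi_i-\phi_0|\le i\gamma$. These two facts give the upper bound for every orbit.

For the lower bound we first construct a subset $F$ of the strip, with area $|F|\ge c\gamma^\alpha$, on which

$$
|\phi_\ell-\phi_0|\ge c\gamma\ell\qquad\text{for }\ \ell_0\le\ell\le L,\qquad L\asymp\gamma^{\alpha-1},
\tag{18}
$$

with $\ell_0$ independent of $\gamma$. If $b_1=0$, this follows from Theorem 3 with $\Phi=b\gamma^\alpha$ and a small fixed $b\le b_2$.

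For general $b_1$, note that the fixed points of the standard map on the torus satisfy $K\sin x=2\pi j$, and only two of them have $j=0$. So for some large $K_0$ the basic set in (C) contains a fixed point $O$ with $j\ne0$. Set $b_0=(\nu/K_0)^\alpha$. The strip then contains an open interval of local parameters $K>K_0$, independent of $\gamma$.

By (C), (D) and the properties of Eq. (17), this interval contains a parameter with a nondegenerate elliptic periodic orbit whose rotation number is not constant in $K$. Its period $q$ can be taken arbitrarily large, with all but a bounded number of its points close to $O$. Its total momentum gain $\sum K\sin x_i$ is then a nonzero multiple $2\pi j$ of $2\pi$. Fix one such orbit.

Apply the lemma to the family (14), with $a=K$ and $\lambda=\epsilon$. Choose $\mathcal U$ so small that its copies at different levels are disjoint. Eq. (15) implies Eq. (9) with $\eta=\gamma^{1-\alpha}$. There are at least $c/\eta$ starting levels inside the strip from which the parameters stay in $B$ for $c/\eta$ steps. Each contributes a trapped set of $(x,\phi)$-area at least $c\gamma$. Their union $F$ has area at least $c\gamma/\eta=c\gamma^\alpha$.

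On $F$, every block of $q$ kicks moves the reference energy in the same direction by at least $c\gamma$. The orbit stays within $O(\gamma)$ of the reference energy. This proves Eq. (18).

We now pass from one flight to all times. Put $\vartheta=|F|/(2|\mathcal B|)$, so that $\vartheta\ge c$. Let $E\subset\mathcal B$ be the set of points $\xi$ for which, for some $N\ge1$,

$$\#\{0\le i<N:P^i\xi\in F\}<\vartheta N .$$

The maximal ergodic theorem, applied to $\vartheta-\mathbf 1_F$ on $\mathcal B$, gives

$$|F\cap E|\le\vartheta|E|\le\tfrac12|F| .$$

Remove from $F\setminus E$ the points with $|\sin x_0|<c'$. For a small constant $c'$, the remaining set $F_0$ has area at least $|F|/4$.

For any orbit and any $1\le\ell\le n$, Eq. (5) implies

$$
\sum_{i=0}^{n-\ell}(\phi_{i+\ell}-\phi_i)^2\le4(n+1)\,\omega_\xi(n)^2 .
\tag{19}
$$

Let $\xi\in F_0$ and $n\ge2\ell_0$, and take $\ell=\min(\lfloor n/2\rfloor,L)$. At least $\vartheta(n+1)/2$ of the indices in Eq. (19) satisfy $P^i\xi\in F$. By Eq. (18), each of them contributes at least $c\gamma^2\ell^2$. Therefore

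$$\omega_\xi(n)\ge c\gamma\ell\ge c\min(n\gamma,\gamma^\alpha).$$

For $n<2\ell_0$, the same bound follows from Eq. (19) with $\ell=1$, since $|\phi_1-\phi_0|\ge c'\gamma$. The set $F_0$ occupies a fraction at least $c$ of the strip, so averaging gives Eq. (6). ∎

## 3. Conclusions

We have analysed the conservative wave packet map without assuming random phases. Its chaos border lies between $0.6366\,\gamma^{2/3}$ and $0.6422\,\gamma^{2/3}$ and equals the supremum of the energies accessible to slow particles. For ensembles of macroscopic width that reach into the strongly chaotic part of the sea, the standard deviation is comparable to $\min(n\gamma,\gamma^{2/3})$ at all times. The saturation exponent $2/3$ is thereby proved for these ensembles, and the acceleration and crossover exponents are $1$ and $-1/3$. This holds for every energy interval of fixed relative width in that part of the sea, so a diffusion equation with coefficient of order $\gamma^2$ describes none of them. For ensembles of width $\gamma^\chi$ with $2/3<\chi<3/4$, sufficiently high moments are still anomalous.

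The results have definite limits. The simulations of [4] start at the single energy $\phi_0=10^{-2}\gamma$, far below the ballistic channels constructed here. For that ensemble we prove the exact reach $\phi^*$ and the bound $\omega\le C\gamma^{2/3}$, but no matching lower bound, and its measured exponents are not contradicted. We do not claim that the thresholds (8) are optimal. The dissipative model and its boundary crisis are not treated.
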